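\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^d_+}
\newcommand{\Rc}{\overline{\mathbb R}{}^d_+}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\K}{\mathscr K_\Gamma}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dist}{dist}

\title[Gauge-covariant traces without curvature bounds]
{Traces of gauge-covariant Sobolev spaces without curvature bounds}
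\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the traces of gauge-covariant Sobolev spaces for an arbitrary locally integrable metric connection, with constants that depend neither on the connection nor on the rank $m$ of the bundle. The best bound for a linear extension operator that holds for all continuous connections is of order $m^{|1/2-1/p|}$. We also determine exactly for which $q$ an $L^q$ bound on the curvature can replace the $L^\infty$ bound in the trace theorem of Van Schaftingen and Winter.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{gauge-covariant Sobolev space} $W^{1,p}_\Gamma$ consists of the maps $U$ into a Euclidean space $F\cong\R^m$ that are $p$-integrable together with their \emph{covariant derivative} $\D_\Gamma U=\D U+\Gamma U$. The \emph{connection form} $\Gamma$ is a $1$-form with values in the space $\mathfrak o(F)$ of skew-symmetric operators, and $\K=\mathrm d\Gamma+\Gamma\wedge\Gamma$ is its \emph{curvature}. We work on the half-space $\Rp=\R^n\times(0,+\infty)$, where $n\ge1$ and $d=n+1$. We write $z=(z',z_d)$ and identify $x\in\R^n$ with $(x,0)$.

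For $0<s<1$, $1\le p<+\infty$ and $\beta\ge0$, set
\[
 \|f\|_{p,s}^p=\int_{\Rp}|f(z)|^p z_d^{(1-s)p-1}\dd z,\qquad
 E_\beta(U)=\|\D_\Gamma U\|_{p,s}+\beta^{1/2}\|U\|_{p,s},
\]
and let $\mathcal W_\beta$ be the space of all $U\in W^{1,1}_{\mathrm{loc}}(\Rp,F)$ with $E_\beta(U)<+\infty$. Terms with a factor $\beta$ are omitted when $\beta=0$. If $s=1-1/p$ and $\beta>0$, then $\mathcal W_\beta=W^{1,p}_\Gamma(\Rp,F)$. To a kernel $T\colon\R^n\times\R^n\to O(F)$ we associate the Gagliardo seminorm
\[
 [u]_T^p=\iint_{\R^n\times\R^n}\frac{|u(x)-T(x,y)u(y)|^p}{|x-y|^{n+sp}}\dd x\dd y .
\]

When $\Gamma=0$, the traces are described by $T=\id_F$, a result that goes back to Gagliardo \cite{Ga}. Let $R(z,w)$ denote the parallel transport from $w$ to $z$ along the segment. Van Schaftingen and Winter \cite[Thms.\ 1.1, 1.2 and 5.3]{VSW} proved that if $\Gamma\in C^1(\Rc)$ and $\|\K\|_\infty\le\beta$, then the trace norm of $\mathcal W_\beta$ is equivalent to
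\[
 N^{\shortparallel}_\beta(u)=[u]_R+\beta^{s/2}\|u\|_{L^p},
\]
and that there is a linear extension operator, with all constants depending only on $n$, $s$ and $p$. The magnetic case $F\cong\mathbb C$ is due to Nguyen and Van Schaftingen \cite{NVS}.

Our purpose is to find what remains of this theorem when the curvature is unbounded, or not even defined. The first result is a characterisation of the traces that holds for every connection.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $0<s<1$ and $1\le p<+\infty$. There is a constant $C=C(n,s,p)$ such that for every $F$, every $\Gamma\in L^1_{\mathrm{loc}}(\Rc,\Lin(\R^d,\mathfrak o(F)))$ and every $\beta\ge0$, the quantity
\[
 N_\beta(u)=[u]_P+\Bigl(\int_{\R^n}W(x,u(x))^p\dd x\Bigr)^{1/p}+\beta^{s/2}\|u\|_{L^p},
\]
with $P$ and $W$ given by \eqref{eq:P} and \eqref{eq:W}, has the following properties.
\begin{enumerate}[(i)]
\item Every $U\in\mathcal W_\beta$ has a trace, and $N_\beta(\Tr U)\le CE_\beta(U)$.
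\item Every measurable $u\colon\R^n\to F$ with $N_\beta(u)<+\infty$ is a trace, and
\[
 \inf\{E_\beta(U)\mid U\in\mathcal W_\beta,\ \Tr U=u\}\le CN_\beta(u).
\]
\end{enumerate}
\end{theorem}

The kernel $P$ is the parallel transport along a broken line through the interior:
\begin{equation}\label{eq:P}
 P(x,y)=R(x,\zeta)R(\zeta,y),\qquad \zeta=\bigl(\tfrac{x+y}2,|x-y|\bigr).
\end{equation}
The weight $W(x,\cdot)$ is a seminorm on the fibre, with values in $[0,+\infty]$. It measures how far a vector at $x$ is from extending to a parallel section above $x$. For a dyadic cube $Q\subset\R^n$ of side $\ell_Q$, let $3Q$ be the concentric open cube of side $3\ell_Q$ and let $\widehat Q=3Q\times(\ell_Q/2,2\ell_Q)$. For $f\in L^p(\widehat Q,F)$ and $a\in F$, we set
\[
 \kappa_Q(f)^p=\inf_{V\in W^{1,1}_{\mathrm{loc}}(\widehat Q,F)}\fint_{\widehat Q}|f-V|^p+\ell_Q^p|\D_\Gamma V|^p,
 \qquad (S_xa)(z)=R(z,z')P(z',x)a,
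\]
and
\begin{equation}\label{eq:W}
 W(x,a)^p=\sum_{Q\ni x}\ell_Q^{-sp}\kappa_Q(S_xa)^p .
\end{equation}
These definitions are gauge-covariant. A gauge transformation $\phi\in C^1(\Rc,O(F))$ turns $R(z,w)$ into $\phi(z)R(z,w)\phi(w)^{-1}$ and $W(x,a)$ into $W(x,\phi(x)^{-1}a)$, so that $N_\beta$ is unchanged when $u$ is replaced by $\phi u$.

For bounded curvature, the extension in \cite{VSW} is linear with a bound independent of the rank. For general connections this is true only when $p=2$, and we find the exact loss. Throughout the paper,
\[
 \sigma=\bigl|\tfrac12-\tfrac1p\bigr|\qquad\text{and}\qquad\tfrac1p+\tfrac1{p'}=1 .
\]

\begin{theorem}\label{thm:linear}
Let $n\ge1$, $0<s<1$, $1\le p<+\infty$, $\beta\ge0$ and $m=\dim F$. There is $C=C(n,s,p)$ such that the following holds.
\begin{enumerate}[(i)]
\item If $\Gamma\in L^1_{\mathrm{loc}}(\Rc)\cap L^{p'}_{\mathrm{loc}}(\Rp)$, then there is a linear operator $\Ext\colon\Tr\mathcal W_\beta\to\mathcal W_\beta$ with $\Tr\Ext u=u$ and $E_\beta(\Ext u)\le Cm^\sigma N_\beta(u)$.
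\item For every $m$ there is a smooth $\Gamma$ such that, if $\Ext\colon C_c^\infty(\R^n,F)\to\mathcal W_\beta$ is linear with $\Tr\Ext u=u$ and $E_\beta(\Ext u)\le\Lambda N_\beta(u)$, then $\Lambda\ge m^\sigma/C$.
\end{enumerate}
\end{theorem}

One might hope to replace the infimum in \eqref{eq:W} by a closed formula. Gagliardo seminorms along any family of paths, matrix weights and square functions are all $L^p$ norms of linear expressions in $u$. For $p\ne2$, no formula of this kind has constants independent of the rank.

\begin{theorem}\label{thm:noformula}
Let $n,s,p,\beta,m$ be as in Theorem~\ref{thm:linear}. There is a smooth $\Gamma$ such that, if $\mu$ is a measure, $\mathcal H$ is a separable Hilbert space and $\Theta\colon C_c^\infty(\R^n,F)\to L^p(\mu,\mathcal H)$ is linear with $N_\beta(u)\le\|\Theta u\|\le\Lambda N_\beta(u)$, then $\Lambda\ge m^{\sigma/2}/C(n,s,p)$.
\end{theorem}

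We do not claim that the exponent $\sigma/2$ is optimal.

Finally, we find the Lebesgue conditions on the curvature under which the estimates of \cite[Thm.\ 1.1]{VSW} hold with the original norm $N^\shortparallel_\beta$. Call $q\in[1,+\infty]$ \emph{admissible} if
\[
 q\ge\tfrac d2\ \text{ when }p<d,\qquad q>\tfrac d2\ \text{ when }p=d,\qquad q\ge\tfrac{dp}{d+p}\ \text{ when }p>d .
\]

\begin{theorem}\label{thm:Lq}
Let $n\ge1$, $1<p<+\infty$, $s=1-1/p$, $1\le q\le+\infty$ and $M>0$. If $q$ is admissible, there is $C=C(n,p,q,M)$ such that whenever $\Gamma\in C^1(\Rc)$ and $\beta>0$ satisfy
\begin{equation}\label{eq:Lq}
 \sup_{z\in\Rp}\|\K\|_{L^q(B(z,\beta^{-1/2})\cap\Rp)}\le M\beta^{1-\frac d{2q}},
\end{equation}
\begin{enumerate}[(i)]
\item $N^\shortparallel_\beta(\Tr U)\le CE_\beta(U)$ for every $U\in W^{1,p}_\Gamma(\Rp,F)$;
\item every $u$ with $N^\shortparallel_\beta(u)<+\infty$ is the trace of a map $U\in W^{1,p}_\Gamma(\Rp,F)$ that depends linearly on $u$ and satisfies $E_\beta(U)\le CN^\shortparallel_\beta(u)$.
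\end{enumerate}
If $q$ is not admissible, then (ii) fails for every $C$, even for $F=\mathbb C$, $\beta=1$ and non-linear extensions.
\end{theorem}

The case $q=+\infty$, $M=1$ is that of \cite{VSW}. For the critical exponent $q=d/2$ of Uhlenbeck's theory \cite{Uh}, condition \eqref{eq:Lq} holds for all $\beta>0$ as soon as $\|\K\|_{L^{d/2}}\le M$, and $M$ need not be small. For $d=4$ and $p=2$, the constants thus depend only on the Yang--Mills energy.

In \cite{NVS,VSW} the curvature enters twice: when an interior path is compared with a boundary segment, and when the parallel transport is differentiated. To prove Theorem~\ref{thm:main}, we keep the interior path used in those papers (Section~\ref{sec:trace}) and we glue local almost minimisers with a Whitney partition of unity (Section~\ref{sec:ext}). The quantity $\kappa_Q$ is a local version of Peetre's $K$-functional. The local problems have $m$-dimensional data, which lets us linearise them by the method of Lewis \cite{Le}. For the lower bounds, we show that an oscillating connection reproduces a given finite-dimensional $K$-functional (Section~\ref{sec:rank}). Theorem~\ref{thm:Lq} is proved in Section~\ref{sec:Lq}, and Section~\ref{sec:manifold} treats compact manifolds.

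\section{Parallel transport, boundary values and holonomy}\label{sec:prelim}

Up to the end of Section~\ref{sec:rank}, the positive constants $C$ and $c$ depend only on $n$, $s$ and $p$. We use the Hilbert--Schmidt norm for $\D_\Gamma U$ and the operator norm on $\Lin(F,F)$.

\subsection{Transport along segments}
We fix a Borel representative of $\Gamma$. If $\Gamma$ is integrable on the segment $[z,w]$, then $R(z,w)=Y(1)$, where $Y$ is the absolutely continuous solution of
\[
 Y'(\theta)=Y(\theta)\,\Gamma(z+\theta(w-z))[w-z],\qquad Y(0)=\id_F .
\]
Otherwise we put $R(z,w)=\id_F$. The map $R$ is Borel, takes its values in $O(F)$ and satisfies $R(w,z)=R(z,w)^{-1}$. On a segment where $\Gamma$ is integrable and $U$ is absolutely continuous,
\begin{equation}\label{eq:ftc}
 \frac{\mathrm d}{\mathrm d\theta}\bigl(R(z,z+\theta v)U(z+\theta v)\bigr)=R(z,z+\theta v)\,\D_\Gamma U(z+\theta v)[v].
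\end{equation}

\subsection{Boundary values}
For $u\colon\R^n\to F$ we write $\bar u(z)=R(z,z')u(z')$. For $U\in\mathcal W_0$ and $t>0$, we understand $U(\cdot,t)$ as the usual trace on an interior hyperplane, and we set $\omega(t)=\|\D_\Gamma U(\cdot,t)\|_{L^p(\R^n)}$. The inequalities of H\"older and Hardy give
\begin{equation}\label{eq:hardy}
 \int_0^t\omega\le Ct^sE_0(U),\qquad
 \int_0^\infty\Bigl(\int_0^t\omega\Bigr)^p\frac{\mathrm dt}{t^{1+sp}}\le s^{-p}E_0(U)^p .
\end{equation}

\begin{lemma}\label{lem:trace}
If $U\in\mathcal W_0$, then $U(\cdot,t)$ converges locally in measure, as $t\to0$, to a function $u=:\Tr U$. For every $v\in\Rp$ and almost every $x\in\R^n$,
\begin{equation}\label{eq:segment}
 |u(x)-R(x,x+v)U(x+v)|\le|v|\int_0^1|\D_\Gamma U(x+\theta v)|\dd\theta .
\end{equation}
Moreover,
\begin{equation}\label{eq:vertical}
 \|(U-\bar u)/z_d\|_{p,s}\le s^{-1}E_0(U),
\end{equation}
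and $u$ is the only function for which this norm is finite on some strip $\{0<z_d<\varepsilon\}$.
\end{lemma}

\begin{proof}
Fix $v\in\Rp$. For almost every $x$, both $\Gamma$ and $\D_\Gamma U$ are integrable on $[x,x+v]$, by Fubini's theorem and \eqref{eq:hardy}, and $\theta\mapsto U(x+\theta v)$ has a locally absolutely continuous representative on $(0,+\infty)$. For each $\theta>0$, these representatives agree almost everywhere with the trace on the corresponding hyperplane. By \eqref{eq:ftc} they have a limit $u_v(x)$ as $\theta\to0$, and \eqref{eq:segment} holds with $u_v$. Translations are continuous for local convergence in measure, so $U(\cdot,t)\to u_v$ in that sense. In particular, $u_v$ does not depend on $v$.

Taking $v=(0,t)$ gives $\|(U-\bar u)(\cdot,t)\|_{L^p}\le\int_0^t\omega$, and \eqref{eq:vertical} follows from \eqref{eq:hardy}. If the norm is finite on a strip for another function $u_1$, then $\|u-u_1\|_{L^p}^p\int_0^\varepsilon t^{-1-sp}\dd t<+\infty$, and so $u_1=u$.
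\end{proof}

\subsection{Holonomy of polygons}
In this subsection $\Gamma\in C^1(\Rc)$. Let $|\K(z)|$ be the supremum of $|\K(z)[v,w]|$ over unit vectors $v,w$, extended by $0$ outside $\Rc$; then $|\K[v,w]|\le|\K||v\wedge w|$. We use the following case of \cite[Lemma 2.5]{VSW}, which is based on \cite{CVS}: the map $R$ is of class $C^1$, and for $a\in F$,
\begin{equation}\label{eq:DR}
 \bigl|\D_\Gamma\bigl(R(\cdot,w)a\bigr)(z)[v]\bigr|\le|a|\int_0^1\theta\,\bigl|\K(w+\theta(z-w))[v,z-w]\bigr|\dd\theta .
\end{equation}
We define
\[
 j(z,w)=\int_{[z,w]}|\K|,\qquad g(z)=\int_{B(z,1)}\frac{|\K(\zeta)|}{|z-\zeta|^n}\dd\zeta ,
\]
the first integral being taken with respect to arc length. The right-hand side of \eqref{eq:DR} is at most $|a||v|\,j(z,w)$. Polar coordinates centred at $z$ show that
\begin{equation}\label{eq:jg}
 \int_{B(z,L)\cap\Rp}j(z,w)\dd w\le L^dg(z)\qquad\text{if }0<L\le1 .
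\end{equation}

For a closed polygon $\gamma$ in $\Rc$ with vertices $z_1,\dots,z_k$, let
\[
 \hol(\gamma)=|\id_F-R(z_1,z_2)\cdots R(z_k,z_1)|\le2 .
\]
This number depends neither on the first vertex nor on the orientation, and it is subadditive when $\gamma$ is cut along a diagonal.

\begin{lemma}\label{lem:hol}
For every $w\in\Rc$ we have $\hol(\gamma)\le\int_\gamma j(\cdot,w)$. If $\gamma$ bounds a triangle $\Delta$, then $\hol(\gamma)\le\int_\Delta|\K|$.
\end{lemma}

The second estimate is contained in the proof of \cite[Prop.\ 2.6]{VSW}.

\begin{proof}
Let $V=R(\cdot,w)a$ with $|a|=1$, so that $V(z_1)$ is an arbitrary unit vector. By \eqref{eq:ftc} on each side,
\[
 |V(z_1)-R(z_1,z_2)\cdots R(z_k,z_1)V(z_1)|\le\int_\gamma|\D_\Gamma V[\dot\gamma]|,
\]
and \eqref{eq:DR} gives the first estimate. For a triangle, take for $w$ one of the vertices. By \eqref{eq:DR}, the two sides through $w$ contribute nothing and the third contributes at most $\int_\Delta|\K|$.
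\end{proof}

\section{Trace estimates for an arbitrary connection}\label{sec:trace}

This section proves Theorem~\ref{thm:main}(i). The following lemma, which also serves for the extension, lets us replace $\bar u$ on $\widehat Q$ by a map that depends on a single value of $u$.

\begin{lemma}\label{lem:delta}
For $x\in Q$, let $\delta_Q(x)^p=\fint_{\widehat Q}|\bar u-S_xu(x)|^p$. Then
\[
 \sum_Q\ell_Q^{-sp}\int_Q\delta_Q(x)^p\dd x\le C[u]_P^p .
\]
\end{lemma}

\begin{proof}
Since $R(z,z')$ is an isometry, $\delta_Q(x)^p=\fint_{3Q}|u(y)-P(y,x)u(x)|^p\dd y$. For $x\ne y$, there is at most one cube of each size with $x\in Q$ and $y\in3Q$, and it satisfies $\ell_Q\ge c|x-y|$. The sum of $\ell_Q^{-n-sp}$ over these cubes is therefore at most $C|x-y|^{-n-sp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $u=\Tr U$ and $h\in\R^n\setminus\{0\}$. We apply \eqref{eq:segment} at $x$ with $v=(h/2,|h|)$ and at $x+h$ with $v=(-h/2,|h|)$. The two segments end at the same point, so by Minkowski's inequality
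\[
 \|u-P(\cdot,\cdot+h)u(\cdot+h)\|_{L^p}\le\sqrt5\int_0^{|h|}\omega .
\]
Integrating in $h$ in polar coordinates and using \eqref{eq:hardy}, we get $[u]_P\le CE_0(U)$.

Next, the choice $V=U$ in the definition of $\kappa_Q$ gives, for $x\in Q$,
\[
 \kappa_Q(S_xu(x))^p\le C\delta_Q(x)^p+C\fint_{\widehat Q}|\bar u-U|^p+\ell_Q^p|\D_\Gamma U|^p .
\]
We multiply by $\ell_Q^{-sp}$, integrate over $Q$ and sum. The boxes $\widehat Q$ have bounded overlap and $z_d$ is comparable to $\ell_Q$ on $\widehat Q$. Hence Lemma~\ref{lem:delta} and \eqref{eq:vertical} yield
\[
 \int_{\R^n}W(x,u(x))^p\dd x\le C\bigl([u]_P^p+\|(U-\bar u)/z_d\|_{p,s}^p+E_0(U)^p\bigr)\le CE_0(U)^p .
\]

Finally, if $\beta>0$ and $\mathbf 1_\beta$ is the indicator function of $\{z_d<\beta^{-1/2}\}$, then
\begin{equation}\label{eq:mass}
 \beta^{1/2}\|\mathbf 1_\beta\bar u\|_{p,s}=c\beta^{s/2}\|u\|_{L^p},\qquad
 \beta^{1/2}\|\mathbf 1_\beta(U-\bar u)\|_{p,s}\le\|(U-\bar u)/z_d\|_{p,s}.
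\end{equation}
Together with \eqref{eq:vertical}, this gives $\beta^{s/2}\|u\|_{L^p}\le CE_\beta(U)$.
\end{proof}

\begin{remark}
The kernel $P$ cannot be replaced by $R$ in Theorem~\ref{thm:main}. Take $F=\mathbb C$ and $\Gamma=\mathrm i\lambda(1-z_d/\varepsilon)_+^2\dd z_1$, and fix $U\in C_c^\infty(\Rc)$ with trace $u\ne0$. As $\varepsilon\to0$, $E_\beta(U)$ tends to its value for $\Gamma=0$. On the other hand, $[u]_R$ is the classical seminorm of $\mathrm e^{\mathrm i\lambda x_1}u$, which is unbounded as $\lambda\to+\infty$.
\end{remark}

\section{Extensions and their linearisation}\label{sec:ext}

We now prove Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:linear}(i). If $[u]_P<+\infty$, then $|u|$ has a finite classical Gagliardo seminorm, and so $u\in L^p_{\mathrm{loc}}(\R^n,F)$.

\subsection{Gluing local extensions}
The sets $\overline Q\times[2\ell_Q/3,4\ell_Q/3]$ cover $\Rp$. We can thus fix non-negative functions $\varphi_Q\in C_c^\infty(\widehat Q)$ with $\sum_Q\varphi_Q=1$ and $|\D\varphi_Q|\le C/\ell_Q$. We also fix a smooth $\chi\colon[0,+\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and is supported in $[0,1)$.

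\begin{lemma}\label{lem:glue}
Let $u\in L^p_{\mathrm{loc}}(\R^n,F)$ and $V_Q\in W^{1,1}_{\mathrm{loc}}(\widehat Q,F)$, and set
\[
 \varepsilon_Q^p=\fint_{\widehat Q}|\bar u-V_Q|^p+\ell_Q^p|\D_\Gamma V_Q|^p,\qquad U=\chi(\beta^{1/2}z_d)\sum_Q\varphi_QV_Q .
\]
Then $E_\beta(U)^p\le C\sum_Q\ell_Q^{n-sp}\varepsilon_Q^p+C\beta^{sp/2}\|u\|_{L^p}^p$. If the right-hand side is finite, then $\Tr U=u$.
\end{lemma}

\begin{proof}
Let $V=\sum_Q\varphi_QV_Q$, a locally finite sum. Since $\sum_Q\D\varphi_Q=0$,
\[
 V-\bar u=\sum_Q\varphi_Q(V_Q-\bar u),\qquad
 \D_\Gamma V=\sum_Q\varphi_Q\D_\Gamma V_Q+(V_Q-\bar u)\D\varphi_Q .
\]
By bounded overlap, $\|(V-\bar u)/z_d\|_{p,s}^p+E_0(V)^p\le C\sum_Q\ell_Q^{n-sp}\varepsilon_Q^p$. For $\beta>0$ we have $E_\beta(U)\le E_0(V)+C\beta^{1/2}\|\mathbf 1_\beta V\|_{p,s}$, and we apply \eqref{eq:mass} to $V$. The last assertion of Lemma~\ref{lem:trace} identifies the trace.
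\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $x\in Q$, the triangle inequality gives $\kappa_Q(\bar u)\le\delta_Q(x)+\kappa_Q(S_xu(x))$. Integrating over $Q$ and using Lemma~\ref{lem:delta}, we find
\begin{equation}\label{eq:sum}
 \sum_Q\ell_Q^{n-sp}\kappa_Q(\bar u)^p\le\sum_Q\ell_Q^{-sp}\int_Q\bigl(\delta_Q(x)+\kappa_Q(S_xu(x))\bigr)^p\dd x\le CN_0(u)^p .
\end{equation}
We can choose the maps $V_Q$ so that $\sum_Q\ell_Q^{n-sp}\varepsilon_Q^p$ is arbitrarily close to the left-hand side. Lemma~\ref{lem:glue} then gives the conclusion.
\end{proof}

\subsection{A linear choice of the local extensions}
The next lemma is a version for quotients of the theorem of Lewis on finite-dimensional subspaces of $L^p$ \cite{Le}. We include the proof, which follows his determinant argument.

\begin{lemma}\label{lem:lewis}
Let $\mathcal H$ be a Euclidean space, let $X$ be a closed subspace of $Y=L^p(\mu,\mathcal H)$ and let $S\colon F\to Y$ be linear. There is a linear map $L\colon F\to X$ such that
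\[
 \|Sa-La\|\le4m^\sigma\dist(Sa,X)\qquad\text{for all }a\in F.
\]
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to Y/X$ be the quotient map, $Z=\pi(SF)$ and $k=\dim Z\le m$. We may assume that $k\ge1$.

Suppose that $p=1$. A closed subspace of codimension $k$ in a Banach space is the range of a projection $\Pi$ with $\|\Pi\|\le2+\sqrt k$ (\cite{GG}, see also \cite[\S III.B]{Wo}). We apply this to $X\subset\pi^{-1}Z$ and take $L=\Pi S$. As $\id-\Pi$ vanishes on $X$, the estimate holds with the constant $3+\sqrt k\le4\sqrt m$.

Suppose now that $p>1$. For $f_1,\dots,f_k\in\pi^{-1}Z$, write $\varrho=(\sum_i|f_i|^2)^{1/2}$. Fix a determinant on $Z$ and maximise $\det(\pi f_1,\dots,\pi f_k)$ under the constraint $\|\varrho\|_{L^p}\le1$. A maximiser exists by weak compactness. It has positive determinant and $\|\varrho\|_{L^p}=1$, and by homogeneity it maximises $\log\det-k\log\|\varrho\|_{L^p}$.

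Let $h\in\pi^{-1}Z$ and write $\pi h=\sum_i\xi_i\pi f_i$. Replacing $f_i$ by $f_i+\tau h$ and differentiating at $\tau=0$, we obtain $\xi_i=k\int_{\{\varrho>0\}}\varrho^{p-2}(f_i|h)\dd\mu$. The function $\tilde h=\sum_i\xi_if_i$ depends linearly on $\pi h$, and $\pi\tilde h=\pi h$. Applying the preceding identity to both $h$ and $\tilde h$ gives
\begin{equation}\label{eq:lewis}
 |\xi|^2=k\int\varrho^{p-2}(\tilde h|h)\dd\mu=k\int\varrho^{p-2}|\tilde h|^2\dd\mu .
\end{equation}
Assume that $\xi\ne0$. Consider the probability measure $\nu=\varrho^p\mu$ and the function $\phi=|\tilde h|/(|\xi|\varrho)$. We have $0\le\phi\le1$ and $\int\phi^2\dd\nu=1/k$, hence $\|\phi\|_{L^r(\nu)}\le k^{-\min\{1/2,1/r\}}$ for all $r\ge1$. The first equality in \eqref{eq:lewis} and H\"older's inequality give $|\xi|\le k\|\phi\|_{L^{p'}(\nu)}\|h\|$. Therefore
\[
 \|\tilde h\|=|\xi|\,\|\phi\|_{L^p(\nu)}\le k\|\phi\|_{L^p(\nu)}\|\phi\|_{L^{p'}(\nu)}\|h\|\le k^\sigma\|h\| .
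\]
Since $\tilde h$ depends only on $\pi h$, we may replace $\|h\|$ by $\dist(h,X)$. It remains to set $La=Sa-\widetilde{Sa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(i)]
Give $\widehat Q$ its normalised measure and let $Y_Q=L^p(\widehat Q,F)\oplus_pL^p(\widehat Q,\Lin(\R^d,F))$. This is a closed subspace of a space $L^p(\mu,\mathcal H)$ over two copies of $\widehat Q$. Let $X_Q$ consist of the elements of $Y_Q$ of the form $(V,\ell_Q\D_\Gamma V)$. It is closed: since $\Gamma\in L^{p'}(\widehat Q)$, convergence in $Y_Q$ implies convergence of $\D V=\D_\Gamma V-\Gamma V$ in $L^1$. Moreover, $\kappa_Q(f)=\dist((f,0),X_Q)$.

The pairs $(x,L)\in Q\times\Lin(F,X_Q)$ such that
\[
 \|(S_xa,0)-La\|\le4m^\sigma\kappa_Q(S_xa)\qquad\text{for all }a\in F
\]
form a Borel set, because it suffices to test countably many $a$. By Lemma~\ref{lem:lewis}, its section above each $x\in Q$ is non-empty. A Borel subset of a product of Polish spaces has a universally measurable selection over its projection (Jankov--von Neumann, see \cite[Thm.\ 18.1]{Ke}). Let $x\mapsto L_x$ be such a selection. It does not depend on $u$, and $\|L_x\|\le1+4m^\sigma$. We define $V_Q$, linearly in $u$, by
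\[
 (V_Q,\ell_Q\D_\Gamma V_Q)=\fint_QL_xu(x)\dd x\in X_Q .
\]
By Jensen's inequality,
\[
 \varepsilon_Q^p\le\fint_Q\|(\bar u,0)-L_xu(x)\|^p\dd x\le(4m^\sigma)^p\fint_Q\bigl(\delta_Q(x)+\kappa_Q(S_xu(x))\bigr)^p\dd x .
\]
We conclude with \eqref{eq:sum} and Lemma~\ref{lem:glue}.
\end{proof}

\section{Dependence on the rank}\label{sec:rank}

In this section we deduce Theorem~\ref{thm:linear}(ii) and Theorem~\ref{thm:noformula} from Proposition~\ref{prop:model}. Let $|\cdot|_p$ be the $\ell^p$ norm on $\R^k$. Given an invertible $k\times k$ matrix $A$, we define the norm
\[
 \|a\|_A=\inf_{b\in\R^k}\bigl(|a-b|+|Ab|_p\bigr).
\]

\begin{proposition}\label{prop:model}
Let $k<m$, let $A$ be an invertible $k\times k$ matrix and let $\beta\ge0$. There are a smooth connection form $\Gamma$ and linear maps $\iota\colon\R^k\to C_c^\infty(\R^n,F)$ and $\rho\colon\mathcal W_\beta\to\R^k$ such that
\begin{gather}
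 C^{-1}\|a\|_A\le N_\beta(\iota a)\le C\|a\|_A,\label{eq:iota}\\
 |a-\rho U|+|A\rho U|_p\le CE_\beta(U)\qquad\text{whenever }\Tr U=\iota a.\label{eq:rho}
\end{gather}
\end{proposition}

\begin{proof}
Identify $\R^k$ with a subspace of $F$, with orthogonal projection $\Pi$, and let $e\in F$ be a unit vector orthogonal to it. Let $w_1,\dots,w_k$ be the rows of $A$. Choose $\chi_1,\dots,\chi_k\in C_c^\infty((0,1))$ with disjoint supports and $\int|\chi_i|^p=1$. Let $B\colon\R\to\mathfrak o(F)$ be the $1$-periodic map given on $[0,1]$ by
\[
 B(\tau)b=\sum_i\chi_i(\tau)\bigl((w_i|b)e-(e|b)w_i\bigr).
\]
Then
\begin{equation}\label{eq:B}
 |A\Pi b|_p^p\le\int_0^1|B(\tau)b|^p\dd\tau\quad\text{for }b\in F,\quad\text{with equality for }b\in\R^k .
\end{equation}
Fix an integer $J\ge\sup|B|$. Fix $h\in(0,1/4)$ so small that $(1+\beta^{1/2})h^s|b|\le\min\{|b|,|Ab|_p\}$ for all $b\in\R^k$. Fix $\eta\in C_c^\infty(\R^n,\R)$, depending only on $n$, with $\int\eta^2=1$. We define
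\[
 \Gamma(x,t)=h^{-1}\mathbf 1_{[h,2h]}(t)\,B(Jt/h)\dd x_1,\qquad\iota a=h^s\eta\,a .
\]
The form $\Gamma$ is smooth because $B$ vanishes near the integers.

Given $a,b\in\R^k$, the map $U(x,t)=h^s\eta(x)\chi(t)\bigl(b+(1-t/h)_+(a-b)\bigr)$ has trace $\iota a$. In $E_\beta(U)$, the derivative of $(1-t/h)_+$ contributes at most $C|a-b|$. The term $\Gamma U$ contributes at most $C|Ab|_p$, by \eqref{eq:B}. The other terms contribute at most $C(1+\beta^{1/2})h^s(|b|+|a-b|)$. Thus $E_\beta(U)\le C(|a-b|+|Ab|_p)$, and the upper bound in \eqref{eq:iota} follows from Theorem~\ref{thm:main}(i).

For $U\in\mathcal W_\beta$ we now set
\[
 f(t)=h^{-s}\int_{\R^n}\eta\,U(\cdot,t),\qquad \tilde f(t)=h^{-s}\int_{\R^n}\partial_1\eta\,U(\cdot,t),\qquad\rho U=\Pi\fint_h^{2h}f .
\]
Assume that $\Tr U=\iota a$. Since $\partial_tU=\D_\Gamma U[e_d]$, the functions $f$ and $\tilde f$ are absolutely continuous on $[0,2h]$, with $f(0)=a$ and $\tilde f(0)=a\int\eta\,\partial_1\eta=0$. By \eqref{eq:hardy},
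\begin{equation}\label{eq:var}
 \int_0^{2h}|f'|+|\tilde f'|\le Ch^{-s}\int_0^{2h}\omega\le CE_0(U).
\end{equation}
In particular, $|a-\rho U|\le CE_0(U)$. For almost every $t\in(h,2h)$, an integration by parts gives
\[
 B(Jt/h)f(t)=h\tilde f(t)+h^{1-s}\int_{\R^n}\eta\,\D_\Gamma U(\cdot,t)[e_1],
\]
and therefore
\begin{equation}\label{eq:Bf}
 \fint_h^{2h}|B(Jt/h)f(t)|^p\dd t\le CE_0(U)^p+Ch^{(1-s)p-1}\int_h^{2h}\omega^p\le CE_0(U)^p .
\end{equation}
Divide $(h,2h)$ into $J$ equal intervals $I$, each of which is a period of $B(Jt/h)$. Applying \eqref{eq:B} to $b=\fint_If$ and using $|B|\le J$, we get
\[
 \Bigl|A\Pi\fint_If\Bigr|_p\le\Bigl(\fint_I|B(Jt/h)f(t)|^p\dd t\Bigr)^{1/p}+J\int_I|f'| .
\]
We take the mean over the $J$ intervals. By Jensen's inequality, \eqref{eq:var} and \eqref{eq:Bf}, this yields $|A\rho U|_p\le CE_0(U)$, which proves \eqref{eq:rho}. The lower bound in \eqref{eq:iota} follows from \eqref{eq:rho} and Theorem~\ref{thm:main}(ii).
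\end{proof}

For $m\le64$, both lower bounds hold with $\Gamma=0$: one has $\Lambda\ge c$ in Theorem~\ref{thm:linear}(ii) by Theorem~\ref{thm:main}(i), and $\Lambda\ge1$ in Theorem~\ref{thm:noformula}. We may therefore fix $k=4^l\ge64$ with $k<m\le4k$. As in Sobczyk's construction of badly complemented subspaces of $\ell^p$ \cite{So}, we use the Walsh matrix
\[
 H=\Bigl(\tfrac1{\sqrt2}\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)\Bigr)^{\otimes2l}.
\]
It is symmetric and orthogonal, its entries are $\pm k^{-1/2}$, and $\tr H=0$. We set
\begin{equation}\label{eq:A}
 \Pi_\pm=\tfrac12(\id\pm H),\qquad A=k\Pi_++k^{-1}\Pi_-,\qquad\|b\|_*=\|A^{-1}b\|_A .
\end{equation}
Then
\begin{equation}\label{eq:star}
 \|b\|_*=\inf_{b'}\bigl(|A^{-1}(b-b')|+|b'|_p\bigr)\le\min\{|b|_p,|A^{-1}b|\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(ii)]
Apply Proposition~\ref{prop:model} to the matrix in \eqref{eq:A}, and consider the $k\times k$ matrix $T=A\rho\Ext\iota A^{-1}$. By \eqref{eq:iota}, \eqref{eq:rho} and \eqref{eq:star},
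\[
 |A^{-1}(b-Tb)|+|Tb|_p\le C\Lambda\min\{|b|_p,|A^{-1}b|\}.
\]
It follows that
\[
 |\Pi_-(b-Tb)|\le\frac{C\Lambda}k|b|_p,\qquad|T\Pi_+b|_p\le\frac{C\Lambda}k|b|,\qquad|Tb|_p\le C\Lambda|b|_p .
\]
By the first two estimates, the diagonal entries of $\Pi_-(\id-T)$ and of $T\Pi_+$ are bounded by $C\Lambda/k$. By the third,
\[
 |(HT)_{ii}|\le|He_i|_{p'}|Te_i|_p\le C\Lambda k^{\frac12-\frac1p},\qquad|(TH)_{ii}|\le|THe_i|_p\le C\Lambda k^{\frac1p-\frac12},
\]
so that $|\tr(HT)|\le C\Lambda k^{1-\sigma}$. Since $\Pi_-=\Pi_+-H$, we obtain
\[
 \tfrac k2=\tr\Pi_-=\tr(\Pi_-(\id-T))+\tr(T\Pi_+)-\tr(HT)\le C\Lambda k^{1-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noformula}]
Gaussian variables embed $\mathcal H$ isometrically into a scalar $L^p$ space, so we may assume that $\mathcal H=\R$. For the connection associated with a matrix $A$ by Proposition~\ref{prop:model}, a multiple of $\Theta\iota$ embeds $(\R^k,\|\cdot\|_A)$ into $L^p(\mu)$ with distortion at most $C\Lambda$.

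\emph{Case $p\le2$.} We take $A$ as in \eqref{eq:A}. There is then an $\R^k$-valued function $f$ with $\|b\|_*\le\|(f|b)\|_{L^p(\mu)}\le C\Lambda\|b\|_*$. By \eqref{eq:star}, $\|e_i\|_*\le1$ and $\|He_i\|_*=\|2\Pi_+e_i-e_i\|_*\le3$. Hence $\int|f|_p^p+|Hf|_p^p\le Ck\Lambda^p$. The Riesz--Thorin theorem gives $|Hb|_{p'}\le k^{-\sigma}|b|_p$. Thus $|f|^2=|Hf|^2\le k^{-\sigma}|f|_p|Hf|_p$, and
\[
 \Bigl(\int|f|^p\dd\mu\Bigr)^{1/p}\le C\Lambda k^{\frac1p-\frac\sigma2}.
\]
Let $b_1,\dots,b_k$ be the $l$-fold tensor products of the four vectors $(1,1,1,1)-2e_i\in\R^4$. The vectors $b_j/\sqrt k$ form an orthonormal basis, and all the entries of $b_j$ and of $Hb_j$ are $\pm1$; it suffices to check this for $l=1$. The vector $\xi_j=\Pi_-b_j$ therefore satisfies $|A\xi_j|\le1$ and $|\xi_j|_{p'}\le k^{1/p'}$, and \eqref{eq:star} gives $(b_j|\xi_j)\le k^{1/p'}\|b_j\|_*$. Since $\frac1k\sum_j(b_j|\xi_j)=\tr\Pi_-=k/2$,
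\[
 \tfrac12k^{1/p}\le\frac1k\sum_j\|b_j\|_*\le\Bigl(\int\frac1k\sum_j|(f|b_j)|^p\dd\mu\Bigr)^{1/p}\le\Bigl(\int|f|^p\dd\mu\Bigr)^{1/p}.
\]
The last two displays give $\Lambda\ge ck^{\sigma/2}$.

\emph{Case $p>2$.} We take $A=k^{\sigma/2}\id$ and argue as in the study of symmetric sequences in $L^p$ in \cite{JMST}. Now $\|a\|_A\le\|(f|a)\|_{L^p(\mu)}\le C\Lambda\|a\|_A$ for some $f$. Testing with the vectors $e_i$, and averaging over $a\in\{-1,1\}^k$, we find respectively
\[
 \int|f|_p^p\dd\mu\le C\Lambda^pk,\qquad\int|f|^p\dd\mu\le C\Lambda^pk^{1+\frac{\sigma p}2}=C\Lambda^pk^{\frac12+\frac p4}.
\]
Rosenthal's inequality \cite{Ro} states that $\mathbb E|\sum X_i|^p\le C\sum\mathbb E|X_i|^p+C(\sum\mathbb EX_i^2)^{p/2}$ for independent centred variables. Let $\xi$ have independent symmetric coordinates in $\{-1,0,1\}$, each of which is non-zero with probability $k^{-1/2}$. Then
\[
 \mathbb E\|\xi\|_A^p\le\int\mathbb E|(f|\xi)|^p\dd\mu\le C\int k^{-\frac12}|f|_p^p+k^{-\frac p4}|f|^p\dd\mu\le C\Lambda^pk^{\frac12}.
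\]
If $\xi$ has $j$ non-zero coordinates, then $j=(\xi|\xi)\le\max\{j^{1/2},k^{-\sigma/2}j^{1/p'}\}\|\xi\|_A$. By Chebyshev's inequality, $j\ge\sqrt k/2$ with probability at least $1/2$, and in that event $\|\xi\|_A\ge k^{1/4}/2$. Hence $k^{p/4}\le C\Lambda^pk^{1/2}$, that is, $\Lambda\ge ck^{\sigma/2}$.
\end{proof}

\section{Traces and extensions for curvature in \texorpdfstring{$L^q$}{Lq}}\label{sec:Lq}

This section proves Theorem~\ref{thm:Lq}. Here $s=1-1/p$, and constants may also depend on $q$ and $M$.

\subsection{Admissible exponents}
By scaling, we assume that $\beta=1$. By H\"older's inequality we may lower $q$ in \eqref{eq:Lq}, so it suffices to treat two cases:
\begin{enumerate}[(A)]
\item $p<d$ and $q=d/2$;
\item $p\ge d$ and $\frac1q=\frac1d+\frac1r$, where $p\le r<+\infty$ and $r>d$.
\end{enumerate}
Let $\Omega=\R^n\times(0,1/2)$ and $B_z=B(z,z_d/2)$. We consider closed polygons $\gamma$ with vertices $0,a,b,y$ such that
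\begin{equation}\label{eq:polygon}
 y\in\R^n,\qquad|y|\le1,\qquad a,b\in[0,y]\times[\tfrac12,\tfrac32],
\end{equation}
and we set $G_\gamma(x,t)=t^{-1}\hol(x+t\gamma)\le2/t$. Recall the potential $g$ of Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:multiplier}
For every $\Phi\in W^{1,p}(\Omega,\R)$ and every $\gamma$ as in \eqref{eq:polygon},
\[
 \|g\Phi\|_{L^p(\Omega)}+\|G_\gamma\Phi\|_{L^p(\Omega)}\le C\|\Phi\|_{W^{1,p}(\Omega)} .
\]
\end{lemma}

\begin{proof}
We tile $\Omega$ by cubes $\mathcal C$ of side $1/2$ and prove the estimate on each of them. In case (A), $W^{1,p}(\mathcal C)$ embeds into the Lorentz space $L^{dp/(d-p),p}(\mathcal C)$ \cite{Pe}. In case (B), it embeds into $L^{pr/(r-p)}(\mathcal C)$. By H\"older's inequality, it thus suffices to bound $g$ and $G_\gamma$ in $L^{d,\infty}(\mathcal C)$ in case (A) and in $L^r(\mathcal C)$ in case (B).

Let $k$ equal $|\K|$ within distance $2$ of $\mathcal C$ and $0$ elsewhere, so that $\|k\|_{L^q}\le C$. Let $Ik=k*|\cdot|^{-n}$, the convolution being taken in $\R^d$. By the Hardy--Littlewood--Sobolev theorem \cite[Ch.\ V, Thm.\ 1]{St}, $\|Ik\|_{L^{d,\infty}}\le C$ in case (A) and $\|Ik\|_{L^r}\le C$ in case (B). As $g\le Ik$ within distance $1$ of $\mathcal C$, it remains to consider $G_\gamma$.

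\emph{Case (A).} We cut $\gamma$ into two triangles, both contained in $[0,y]\times[0,2]$. For $(x,t)\in\mathcal C$, Lemma~\ref{lem:hol} gives
\[
 tG_\gamma(x,t)\le\phi(x,t):=2t\int_0^1\!\!\int_0^{2t}k(x+\theta ty,\tau)\dd\tau\dd\theta .
\]
By the inequalities of Minkowski and H\"older, $\int_{\R^n}\phi(x,t)^q\dd x\le Ct^{2q-1}=Ct^n$. Since $G_\gamma\le2/t$ and $q<d$,
\[
 |\{G_\gamma>\lambda\}\cap\mathcal C|\le C\int_0^{2/\lambda}\frac{t^n}{(\lambda t)^q}\dd t=C\lambda^{-d}.
\]

\emph{Case (B).} Let $z=(x,t)\in\mathcal C$. For every $\zeta$ on $x+t\gamma$ we have $|\zeta-z|\le\sqrt2\,t$, and so $B_z\subset B(\zeta,2t)$. Averaging the first estimate of Lemma~\ref{lem:hol} over $w\in B_z$ and using \eqref{eq:jg}, we get
\[
 G_\gamma(x,t)\le\frac Ct\int_{x+t\gamma}Ik .
\]
For $v\in\Rp$, the function $(x,t)\mapsto Ik(x+tv)$ has norm at most $v_d^{-1/r}\|Ik\|_{L^r}$ in $L^r(\Rp)$. On each of the sides $[0,a]$, $[a,b]$ and $[b,y]$, parametrised affinely by $\theta\in[0,1]$, the height is at least $\min\{\theta,1-\theta\}/2$. By Minkowski's inequality, the contribution of these sides is bounded in $L^r$.

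For the side $[0,y]$, we may assume that $y$ is a positive multiple of $e_1$. Its contribution is at most a constant times
\[
 G_0(\cdot,t)=\int_0^\infty h_{t,\tau}*k(\cdot,\tau)\dd\tau,\qquad h_{t,\tau}(x)=\int_0^1\bigl(|x+\theta te_1|^2+\tau^2\bigr)^{-n/2}\dd\theta,
\]
with convolution in $\R^n$. Let $0\le\alpha<1/d$ and $1/\rho=n/d+\alpha<1$, and write $x=(x_1,x'')$. The function $t^{-1}\mathbf 1_{[-t,0]}$ has norm $t^{-\alpha}$ in $L^{1/(1-\alpha)}(\R)$. Young's inequality in the variable $x_1$ therefore gives
\[
 \|h_{t,\tau}(\cdot,x'')\|_{L^{d/n}(\R)}\le Ct^{-\alpha}\bigl(|x''|^2+\tau^2\bigr)^{(1/\rho-n)/2}.
\]
Since $n-1/\rho>n-1$, we can integrate in $x''\in\R^{n-1}$ and obtain $\|h_{t,\tau}\|_{L^{d/n}(\R^n)}\le C\tau^{-n/d}(\tau/t)^\alpha$. We use this with the exponent $0$ and with a fixed $\alpha\in(1/r,1/d)$. As $1+\frac1r=\frac nd+\frac1q$, Young's inequality in $\R^n$ yields
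\[
 t^{1/r}\|G_0(\cdot,t)\|_{L^r}\le C\int_0^\infty\Bigl(\frac t\tau\Bigr)^{1/r}\min\Bigl\{1,\frac\tau t\Bigr\}^\alpha\,\tau^{1/q}\|k(\cdot,\tau)\|_{L^q}\frac{\mathrm d\tau}\tau .
\]
The right-hand side is a convolution on the multiplicative group $(0,+\infty)$ with a bounded and integrable kernel. Such a convolution maps $L^q(\mathrm d\tau/\tau)$ to $L^r(\mathrm dt/t)$, and so $\|G_0\|_{L^r}\le C\|k\|_{L^q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq} for admissible $q$]
Fix a non-negative $\varphi\in C_c^\infty(\R^n)$ of integral $1$ that is positive on $\{|x|\le2\}$. Let $\Phi(\cdot,t)=|u|*t^{-n}\varphi(\cdot/t)$ be the classical extension of the scalar function $|u|$. Gagliardo's estimate \cite{Ga} and Hardy's inequality give
\[
 \|\Phi\|_{W^{1,p}(\Omega)}+\|(\Phi-|\bar u|)/z_d\|_{L^p(\Omega)}\le C\bigl\||u|\bigr\|_{W^{s,p}} .
\]
The classical seminorm of $|u|$ is at most $[u]_T$ for any $O(F)$-valued kernel $T$. Since $G_\gamma\le2/z_d$, Lemma~\ref{lem:multiplier} implies that
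\begin{equation}\label{eq:formbound}
 \|g\Phi\|_{L^p(\Omega)}+\|G_\gamma\bar u\|_{L^p(\Omega)}\le C\bigl(\min\{[u]_P,[u]_R\}+\|u\|_{L^p}\bigr).
\end{equation}

To prove (i), let $|y|=1$ and $a=b=(y/2,1)$. Then
\[
 |(R-P)(x+ty,x)u(x)|\le tG_\gamma(x,t)|u(x)|.
\]
We integrate in polar coordinates, using \eqref{eq:formbound} for $t<1/2$ and $|R-P|\le2$ for $t\ge1/2$. This gives $[u]_R\le C([u]_P+\|u\|_{L^p})$, and (i) follows from Theorem~\ref{thm:main}(i).

To prove (ii), we average the radial transport over its centre, in the spirit of the homotopy operator of Iwaniec and Lutoborski \cite{IL}. Fix $\psi\in C_c^\infty(\R^d)$ of integral $1$, supported in $B(0,1/2)$, and let $\psi_z(w)=z_d^{-d}\psi((w-z)/z_d)$. We define
\[
 \mathcal Af(z)=\int\psi_z(w)R(z,w)f(w)\dd w,\qquad\mathcal Of(z)=\frac1{z_d}\fint_{B_z}|f(z)-R(z,w)f(w)|\dd w .
\]
We have $\int\D_z\psi_z(w)\dd w=0$ and $|\D_z\psi_z|\le Cz_d^{-d-1}$. With \eqref{eq:DR} and \eqref{eq:jg}, this gives for $z\in\Omega$
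\begin{equation}\label{eq:Af}
 |\mathcal Af(z)-f(z)|\le Cz_d\,\mathcal Of(z),\qquad|\D_\Gamma\mathcal Af(z)|\le C\mathcal Of(z)+Cg(z)\sup_{B_z}|f| .
\end{equation}

We first estimate $\mathcal O\bar u$. Let $z=(x,t)\in\Omega$ and $w=z+t\xi$ with $|\xi|<1/2$, and let $\gamma$ be the polygon with $a=e_d$, $b=e_d+\xi$ and $y=\xi'$. Then
\[
 \frac{|\bar u(z)-R(z,w)\bar u(w)|}t\le\frac{|u(x+t\xi')-R(x+t\xi',x)u(x)|}t+G_\gamma(z)|u(x)| .
\]
We raise this to the power $p$, average over $\xi$ and integrate over $\Omega$. The first term gives at most
\[
 C\int_{\R^n}\int_0^\infty\int_{|h|<t}\frac{|u(x+h)-R(x+h,x)u(x)|^p}{t^{n+p}}\dd h\dd t\dd x\le C[u]_R^p,
\]
and the second is controlled by \eqref{eq:formbound}. Hence $\|\mathcal O\bar u\|_{L^p(\Omega)}\le CN_1^\shortparallel(u)$.

Because of the supremum in \eqref{eq:Af}, we average twice: let $f=\mathcal A\bar u$ and $V=\mathcal Af$. If $z\in\Omega'=\R^n\times(0,1/3)$, then $B_z\subset\Omega$, and
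\[
 \sup_{B_z}|f|\le C\fint_{B(z',2z_d)}|u|\le C\Phi(z).
\]
By the first estimate in \eqref{eq:Af}, applied to $\bar u$,
\[
 \mathcal Of(z)\le\mathcal O\bar u(z)+\mathcal O(f-\bar u)(z)\le C\mathcal O\bar u(z)+C\fint_{B_z}\mathcal O\bar u .
\]
Jensen's inequality and Fubini's theorem then give $\|\mathcal Of\|_{L^p(\Omega')}\le C\|\mathcal O\bar u\|_{L^p(\Omega)}$. By \eqref{eq:Af} and \eqref{eq:formbound},
\[
 \|\D_\Gamma V\|_{L^p(\Omega')}+\|(V-\bar u)/z_d\|_{L^p(\Omega')}\le CN_1^\shortparallel(u).
\]
The map $U=\chi(3z_d)V$ is linear in $u$ and satisfies $E_1(U)\le CN_1^\shortparallel(u)$. Its trace is $u$ by Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Non-admissible exponents}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:Lq}]
Fix a non-zero $\psi\in C_c^\infty((0,1)^d,\R)$. Given $0<\lambda\le1$, an integer $J\ge1$ and $0<\ell\le1/J$, let
\[
 \Gamma(z)=\frac{\mathrm i\lambda}\ell\sum_{j\in\{0,\dots,J-1\}^n}\psi\Bigl(\frac z\ell-(j,0)\Bigr)\dd z_1,
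 \qquad\text{so that}\qquad\|\K\|_{L^q}\le C\lambda J^{n/q}\ell^{d/q-2}.
\]
As $\Gamma$ vanishes on the boundary, $N^\shortparallel_1$ is the classical norm of $W^{s,p}(\R^n)$. We claim that
\begin{equation}\label{eq:bumps}
 E_0(U)^p\ge c\lambda^pJ^n\ell^{d-p}\qquad\text{if }\Tr U=1\text{ on }[0,J\ell]^n .
\end{equation}
By scaling and summation, it suffices to prove this for $J=\ell=1$, with the energy restricted to the unit cube. On this cube, $\int|U-1|\le\int|\partial_dU|\le\int|\D_\Gamma U|$ and
\[
 \mathrm i\lambda\int\psi^2=\int\psi\,\D_\Gamma U[e_1]+\int(\partial_1\psi-\mathrm i\lambda\psi^2)(U-1).
\]
Thus $\lambda\le C\int|\D_\Gamma U|$, which proves the claim.

Fix $\eta\in C_c^\infty(\R^n)$ equal to $1$ on $[0,1]^n$. In each of the following cases, $\|\K\|_{L^q}\le M$ while the quotient of the right-hand side of \eqref{eq:bumps} by $N_1^\shortparallel(u)^p$ tends to infinity.

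If $p<d$ and $q<d/2$, take $\lambda=1$ and $u=\eta(\cdot/(J\ell))$. Then $N_1^\shortparallel(u)^p\le C(J\ell)^{d-p}$, so the quotient is at least $cJ^{p-1}$. Let $J\to+\infty$, with $\ell$ small enough in terms of $J$.

If $p=d$ and $q\le d/2$, take $J=1$, fix a small $\lambda$ and let $\ell\to0$. Take for $u$ the trace of $\min\{1,\log_+(1/|z|)/\log(1/(\sqrt n\,\ell))\}$. This function tends to $0$ in $W^{1,d}(\Rp)$, so $N_1^\shortparallel(u)\to0$.

If $p>d$ and $q<dp/(d+p)$, choose $\theta$ with $\max\{0,2-d/q\}<\theta<1-d/p$. Take $J=1$, $\lambda=\ell^\theta$ and $u=\eta$, and let $\ell\to0$.
\end{proof}

\section{Traces and extensions on a compact manifold}\label{sec:manifold}

Since Theorem~\ref{thm:main} allows discontinuous connection forms, it can be applied directly in charts. Let $\mathcal M$ be a compact Riemannian manifold of dimension $d$ with boundary. Fix finitely many smooth embeddings $\psi_j\colon\overline{B_2}\times[0,2]\to\mathcal M$ with $\psi_j^{-1}(\partial\mathcal M)=\overline{B_2}\times\{0\}$, where $B_r=B(0,r)\subset\R^n$, and functions $\eta_j\in C^\infty(\mathcal M)$ supported in $\psi_j(B_1\times[0,1))$ with $\sum_j\eta_j^2=1$ on $\partial\mathcal M$.

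Let $\mathcal E$ be a Riemannian vector bundle of rank $m$ over $\mathcal M$ with a continuous metric connection $K$. We trivialise $\mathcal E$ isometrically over the contractible image of each $\psi_j$. Let $\Gamma_j$ be the pull-back of the connection form and, for a section $u$ over $\partial\mathcal M$, let $u_j=(\eta_ju)\circ\psi_j$. Both are extended by $0$.

\begin{proposition}
Let $1<p<+\infty$, $s=1-1/p$ and $\beta\ge1$, and let $N_{\beta,j}$ be the quantity $N_\beta$ for $\Gamma_j$. Then
\[
 C^{-1}\sum_jN_{\beta,j}(u_j)\le\inf_{\Tr U=u}\Bigl(\|\D_KU\|_{L^p(\mathcal M)}+\beta^{1/2}\|U\|_{L^p(\mathcal M)}\Bigr)\le C\sum_jN_{\beta,j}(u_j),
\]
where $C$ depends only on $p$, $\mathcal M$, $(\psi_j)$ and $(\eta_j)$. The upper bound is achieved by a linear extension operator if $C$ is replaced by $Cm^\sigma$.
\end{proposition}

\begin{proof}
If $\Tr U=u$, then $(\eta_jU)\circ\psi_j$, extended by $0$, has trace $u_j$. By the Leibniz rule, the chain rule and $\beta\ge1$, its energy $E_\beta$ for $\Gamma_j$ is at most $C(\|\D_KU\|_{L^p}+\beta^{1/2}\|U\|_{L^p})$. Theorem~\ref{thm:main}(i) gives the lower bound.

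Conversely, let $U_j$ be extensions of $u_j$ given by Theorem~\ref{thm:main}(ii) or by Theorem~\ref{thm:linear}(i). The section $U=\sum_j\eta_j\,(U_j\circ\psi_j^{-1})$ has trace $\sum_j\eta_j^2u=u$, and the same rules bound its energy by $C\sum_jE_\beta(U_j)$.
\end{proof}

\end{document}
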